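\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\HH{\mathbb{H}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\MM{\mathcal{M}}
\def\ve{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Hyperbolic space in $\R^{2n+1}$ without self-intersections]
{Isometric immersions of hyperbolic $n$-space into $\R^{2n+1}$ without self-intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $n\ge 2$, the complete hyperbolic space $\HH^n$ has an injective smooth isometric immersion into $\R^{2n+1}$. One can require either that all covariant derivatives of the second fundamental form are bounded, or that the image lies in an arbitrarily small ball. The horospheres are wound around Clifford tori along an irrational hyperplane. The circles of the torus are replaced, one at a time, by circles of higher frequency, through a family of simple closed curves. The dimension exceeds Cartan's local lower bound by two.
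\end{abstract}

\maketitle

\section{Introduction}

We study smooth maps $f:\HH^n\to\R^N$ that induce the hyperbolic metric
\begin{equation}\label{metric}
dt^2+e^{2t}|dy|^2,\qquad t\in\R,\ y\in\R^{n-1},
\end{equation}
on the whole space. Cartan \cite{Ca} showed that $N\ge 2n-1$ is necessary even locally. Hilbert \cite{Hi} excluded $N=2n-1$ for $n=2$, and Moore \cite{Mo} conjectured that this value is impossible for every $n$. It is impossible when the second fundamental form is bounded (see \cite{DOV}).

The first construction in finite codimension is due to Blanu\v{s}a \cite{Bl}, who realized $\HH^2$ in $\R^6$ and $\HH^n$ in $\R^{6n-5}$ without self-intersections. Allowing self-intersections, Rozendorn \cite{Ro} immersed $\HH^2$ in $\R^5$ and Henke \cite{He} immersed $\HH^n$ in $\R^{4n-3}$. Henke and Nettekoven \cite{HN} later embedded $\HH^n$ as a graph in $\R^{6n-6}$. Gromov \cite{Gr2} conjectured that $\HH^n$ has a proper real analytic isometric embedding into $\R^{2n}$.

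Recently a smooth immersion $\HH^2\to\R^4$ was obtained as a consequence of \cite{OA}. Guimar\~aes then proved Gromov's conjecture for $n=2$ and constructed smooth isometric immersions $\HH^n\to\R^{2n}$ for all $n$ (see \cite[Theorems A and B]{Gu}). These immersions are periodic in $y$, so each point of the image is covered infinitely many times. An embedding of $\HH^n$ can also be derived from \cite[Theorem A]{Gu}, by writing \eqref{metric} as
\[
\sum_{j=1}^{n-1}\Big(\frac{dt^2}{n-1}+e^{2t}dy_j^2\Big)
\]
and realizing each summand in $\R^4$. This gives $N=4n-4$, which for $n\ge3$ is the lowest dimension without self-intersections that we could find in, or deduce from, the literature. Our main result shows that one dimension more than $2n$ suffices.

\begin{theorem}\label{th1}
For every $n\ge2$ there is an injective $C^\infty$ isometric immersion $f:\HH^n\to\R^{2n+1}$ whose second fundamental form $\mathrm{II}$ satisfies
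\[
\sup_{\HH^n}|\nabla^j\mathrm{II}|<\infty,\qquad j=0,1,2,\dots
\]
\end{theorem}

The same construction, with faster growth of the frequencies, gives a bounded realization.

\begin{theorem}\label{th2}
For every $n\ge 2$ and every open ball $B\subset\R^{2n+1}$ there is an injective $C^\infty$ isometric immersion $f:\HH^n\to B$.
\end{theorem}

Hence the least dimension in which $\HH^n$ can be realized without self-intersections is one of $2n-1$, $2n$, $2n+1$. The bound $4n-4$ is improved for every $n\ge3$. We do not prove Gromov's conjecture. Our dimension is larger by one, and our maps are neither analytic nor proper. They are also not homeomorphisms onto their images, because some horospheres are dense in $n$-dimensional tori.

The framework of the proof comes from \cite{Gu}. There the horospheres are mapped onto products of $n-1$ circles, and the circles are replaced in turn by circles of one third the radius, traversed three times in the opposite direction. Each replacement is an annulus in $\R^4$, assembled from bent flat ribbons by the Nash--Moser theorem. We use all of these ideas. To destroy the periodicity we take $n$ circles and an irrational hyperplane in their product. By itself this would cost two dimensions. We recover one of them by using the normal of the hyperplane, which lies inside the torus, as one of the four directions needed for the annulus.

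Two difficulties then appear. First, the reflection symmetry by which \cite{Gu} obtains periodic solutions of the linearized equation is lost. We replace it by a shear of the coordinates (see Lemma \ref{inverse}). Second, and this is the main point, the closed curves that sweep out the annulus must stay simple up to the moment when they collapse onto a triple circle. The distance between their strands tends to zero to infinite order, so a correction that is merely small could create double points. We therefore find an explicit solution of the linearized equation that separates the strands (see Lemmas \ref{approx} and \ref{simple}), and we make all corrections in a space of functions that decay faster than this solution.

\smallskip
\noindent{\bf Outline.} Section 2 reduces the replacement of one circle to an equation in two variables and states the required result, Theorem \ref{transition}. Section 3 contains a perturbation theorem for that equation. Section 4 treats the collapse onto the triple circle, and Section 5 proves Theorem \ref{transition}. Theorems \ref{th1} and \ref{th2} are deduced in Section 6.

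\smallskip
\noindent{\bf Notation and terminology.} We identify $\R^{2n+1}=\C^n\times\R$, $\R^3=\C\times\R$ and $\R^4=\C\times\R\times\R$. A dot denotes $d/d\tau$. Convergence, and symbols such as $O(\lambda^2)$, refer to the $C^\infty$ topology unless a pointwise estimate is being made. A closed curve is \emph{simple} if it is an injective immersion of the circle. This is a $C^1$-open condition. We write $A\lesssim B$ if $A\le CB$ for a constant $C$ independent of the variables and small parameters under consideration. The group $G$ consists of the isometries of $\C^n\times\R$ that act by an element of $O(2)$ on each factor $\C$ and by a translation on $\R$.

\section{Standard immersions and reduction to two variables}

Fix a unit vector $\nu\in\R^n$ whose components are positive and linearly independent over $\Q$. We take the variable $y$ of \eqref{metric} in the hyperplane $\nu^\perp\subset\R^n$. Let $\ve_1,\dots,\ve_n$ be positive numbers with rational ratios. Then
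\begin{equation}\label{irr}
\nu^\perp\cap(2\pi\ve_1\Z\times\dots\times2\pi\ve_n\Z)=\{0\}.
\end{equation}
Suppose that smooth functions $b(t)$, $h(t)$ satisfy, on some interval,
\begin{equation}\label{speed}
(h')^2+e^{2t}(b')^2=1-e^{2t}(\ve_1^2+\dots+\ve_n^2).
\end{equation}
We call the map
\begin{equation}\label{standard}
f(t,y)=\Big(\ve_1e^te^{i(y_1+\nu_1b(t))/\ve_1},\dots,\ve_ne^te^{i(y_n+\nu_nb(t))/\ve_n},\,h(t)\Big),
\end{equation}
as well as its composition with an element of $G$, a \emph{standard immersion} with parameters $(\ve_1,\dots,\ve_n)$.

\begin{lemma}\label{lem-st}
A standard immersion is isometric and injective.
\end{lemma}

\begin{proof}
The induced metric is $e^{2t}\sum\ve_j^2\,dt^2+e^{2t}|dy+\nu\,db|^2+dh^2$. It equals \eqref{metric}, by \eqref{speed} and $\nu\cdot dy=0$. The modulus of the first component determines $t$, and then \eqref{irr} shows that $f(t,y)$ determines $y$.
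\end{proof}

Condition \eqref{speed} fails for large $t$, so the parameters have to be decreased from time to time. We describe the change of $\ve_1$; the other indices are treated in the same way. Write
\[
\nu=(\sigma,c\,\xi),\qquad \sigma=\nu_1,\quad c=\sqrt{1-\sigma^2},\quad \xi\in\R^{n-1},\ |\xi|=1 .
\]
Given $t_0$, put
\[
\kappa:=\ve_1e^{t_0},\qquad \mu:=e^{2t_0}\sum_{j\ge2}\ve_j^2,\qquad p:=(\kappa,\mu),\qquad \rho(\tau):=e^{\kappa\tau},
\]
and introduce coordinates $(\tau,u,z)\in\R\times\R\times\xi^\perp$ by
\[
t=t_0+\kappa\tau,\qquad y=(\ve_1cu,\ z-\ve_1\sigma u\,\xi).
\]
Let $\Gamma(x_2,\dots,x_n):=(\ve_je^{ix_j/\ve_j})_{j\ge2}$. To a map $X=(\gamma,h,w)$ of the variables $(\tau,u)$, with values in $\C\times\R\times\R$, we associate its \emph{lift}
\begin{equation}\label{lift}
f:=\big(\kappa\gamma,\ e^t\,\Gamma(z+\ve_1w\,\xi),\ \kappa h\big)\in\C\times\C^{n-1}\times\R.
\end{equation}
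Since $\Gamma$ is isometric and $|\Gamma|$ is constant,
\[
|df|^2=\kappa^2\big(|d\gamma|^2+dh^2+\rho^2dw^2+\mu\rho^2d\tau^2\big)+e^{2t}|dz|^2.
\]
The metric \eqref{metric} equals $\kappa^2(d\tau^2+\rho^2du^2)+e^{2t}|dz|^2$. Therefore the lift is isometric if and only if
\begin{equation}\label{reduced}
|d\gamma|^2+dh^2+\rho^2dw^2=(1-\mu\rho^2)\,d\tau^2+\rho^2du^2 .
\end{equation}
From now on we regard $p$ as an arbitrary small element of $\R^2$.

Let $N\in\{1,-3\}$ and let $(b(\tau),h(\tau))$ be a unit speed plane curve, defined on a compact interval containing $0$. Define $(b^p,h^p)$ to have the same value at $0$ and to satisfy
\[
(\rho\,\dot b^p,\ \dot h^p)=\sqrt{1-(\mu+\kappa^2/N^2)\rho^2}\ (\dot b,\dot h).
\]
Then
\begin{equation}\label{FN}
F_N^p:=\Big(\frac{\rho}{|N|}e^{iNs},\ h^p,\ -\sigma u+c\,b^p\Big),\qquad s:=cu+\sigma b^p,
\end{equation}
solves \eqref{reduced}. Its lift is a standard immersion with parameters $(\ve_1/|N|,\ve_2,\dots,\ve_n)$ and functions $\ve_1b^p$, $\kappa h^p$. A translation of $u$ changes this lift by an element of $G$.

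Put $L:=2\pi/c$. For a compact interval $I$, let $\MM(I)$ be the affine space of smooth maps $X:I\times\R\to\R^4$ such that $\gamma$, $h$ and $w+\sigma u$ are $L$-periodic in $u$. The \emph{section} of $X$ at $\tau$ is the closed curve $(\gamma,h)(\tau,\cdot):\R/L\Z\to\R^3$. Sections 3--5 are devoted to the following statement.

\begin{theorem}\label{transition}
For every $\sigma\in(0,1)$ there are $\tau_0<0$ and $C>0$ such that, for all sufficiently small $p$, equation \eqref{reduced} has a solution $X\in\MM([\tau_0,0])$ with the following properties.
\begin{enumerate}
\item[(a)] Up to translations of $u$, the map $X$ agrees to infinite order with a solution $F_1^p$ along $\tau=\tau_0$, and with a solution $F_{-3}^p$ along $\tau=0$. In both cases $\dot b^p>0$ at that end.
\item[(b)] The section of $X$ is simple for every $\tau\in[\tau_0,0)$.
\item[(c)] $|\gamma|+|h|\le C$.
\end{enumerate}
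\end{theorem}

The next lemma explains the role of (b).

\begin{lemma}\label{horo}
The lift of such a solution is injective on each horosphere $t=\mathrm{const}$.
\end{lemma}

\begin{proof}
For $\tau=0$ this follows from (a) and Lemma \ref{lem-st}. Let $\tau<0$, and suppose that $(u,z)$ and $(u',z')$ have the same image. By (b), $u'-u\in L\Z$, and so $w(\tau,u')-w(\tau,u)=-\sigma(u'-u)$. The first component of $y'-y$ is $\ve_1c(u'-u)\in2\pi\ve_1\Z$. The others form the vector $z'-z-\ve_1\sigma(u'-u)\xi$. This is the difference of the two arguments of $\Gamma$ in \eqref{lift}, so it lies in $\prod_{j\ge2}2\pi\ve_j\Z$. By \eqref{irr}, $y'=y$.
\end{proof}

\section{Auxiliary perturbation problem}

In Sections 3--5 the periodic variable is called $x$. Let $I=[\tau_-,\tau_+]$. For $X\in\MM(I)$ and $m\in C^\infty(I)$ define the symmetric tensor
\begin{equation}\label{defect}
\EE(p,X,m):=|d\gamma|^2+dh^2+\rho^2dw^2-(1-\mu\rho^2)\,d\tau^2-\rho^2(dx+m(\tau)\,d\tau)^2 .
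\end{equation}
If $\EE(p,X,m)=0$, then $X$ solves \eqref{reduced} in the coordinate $u=x+\int m\,d\tau$. This change of coordinate preserves $\MM(I)$ and only reparametrizes the sections.

Let $M:=\mathrm{diag}(1,1,1,\rho^2)$ and
\[
N_{ij}:=\tfrac12\big(\partial_i(MX_j)+\partial_j(MX_i)\big),\qquad i,j\in\{\tau,x\}.
\]
We call the triple $(p,X,m)$ \emph{regular} if, at every point, the vectors $MX_\tau$, $MX_x$, $N_{\tau\tau}$, $N_{xx}$ form a basis of $\R^4$ and the coefficients in
\begin{equation}\label{relation}
N_{\tau x}=\alpha N_{\tau\tau}+\beta N_{xx}+\alpha_1MX_\tau+\beta_1MX_x
\end{equation}
satisfy $1-4\alpha\beta>0$ and $1-2\alpha m>0$. Regularity is an open condition.

We write $\FF$ for the space of smooth functions on $I\times\R/L\Z$ that vanish to infinite order on both boundary circles. The same letter is used for vector and tensor valued functions, and for functions of $\tau$ alone. A \emph{weight} is a smooth function $q$ on $I$, positive on $[\tau_-,\tau_+)$, such that $(\tau_+-\tau)^2\dot q/q$ extends smoothly to $I$. The constant $1$ is a weight.

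We use the language of tame maps from \cite{Ha}. The space $\FF$ and the spaces of smooth functions on an interval or an annulus are tame (see \cite[Part II, Section 1.3]{Ha}). By Taylor's formula, division by $(\tau_+-\tau)^2$ maps $\FF$ to itself with a loss of two derivatives. Hence
\begin{equation}\label{conj}
q^{-1}\partial_\tau\, q=\partial_\tau+\dot q/q
\end{equation}
is a tame linear operator on $\FF$.

We first invert the linearization $D\EE$ of \eqref{defect} with respect to $(X,m)$. The reduction to one scalar equation is the usual one for surfaces in $\R^4$ (see \cite{Gr1} and \cite[Section 2]{Gu}).

\begin{lemma}\label{inverse}
Let $q$ be a weight. For every regular $(p,X,m)$ and every symmetric tensor $K\in\FF$ there are $V\in\FF$ and $l=l(\tau)\in\FF$, linear in $K$, such that
\[
D\EE(p,X,m)(qV,ql)=qK .
\]
The map $(p,X,m,K)\mapsto(V,l)$ is smooth and tame.
\end{lemma}

\begin{proof}
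Let first $q=1$. The equation reads $MX_i\cdot V_j+MX_j\cdot V_i=H_{ij}$, where
\[
H_{\tau\tau}=K_{\tau\tau}+2\rho^2ml,\qquad H_{\tau x}=K_{\tau x}+\rho^2l,\qquad H_{xx}=K_{xx}.
\]
In terms of $\omega_i:=MX_i\cdot V$, it is equivalent to
\begin{equation}\label{lin}
2N_{ij}\cdot V=\partial_i\omega_j+\partial_j\omega_i-H_{ij}.
\end{equation}
By regularity, any choice of $\omega_\tau$, $\omega_x$ and $l$ determines a unique $V$ satisfying the two diagonal equations in \eqref{lin}. By \eqref{relation}, the third equation then becomes
\[
\partial_\tau\omega_x+\partial_x\omega_\tau-2\alpha\,\partial_\tau\omega_\tau-2\beta\,\partial_x\omega_x-2\alpha_1\omega_\tau-2\beta_1\omega_x=H_{\tau x}-\alpha H_{\tau\tau}-\beta H_{xx}.
\]
Take $\omega_\tau=\psi$ and $\omega_x=2\alpha\psi$. The terms containing $\psi_\tau$ cancel, and we obtain
\begin{equation}\label{ode}
\psi_x+a_0\psi=a_1+a_2\,l,
\end{equation}
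where
\begin{gather*}
a_0=\frac{2\alpha_\tau-4\beta\alpha_x-2\alpha_1-4\alpha\beta_1}{1-4\alpha\beta},\qquad
a_1=\frac{K_{\tau x}-\alpha K_{\tau\tau}-\beta K_{xx}}{1-4\alpha\beta},\\
a_2=\frac{\rho^2(1-2\alpha m)}{1-4\alpha\beta}>0 .
\end{gather*}
Put $E(\tau,x):=\exp\int_0^xa_0$ and define
\begin{equation}\label{sol}
l:=-\frac{\int_0^LEa_1\,dx}{\int_0^LEa_2\,dx},\qquad \psi:=E^{-1}\int_0^xE\,(a_1+a_2l)\,dx .
\end{equation}
Then $\psi$ solves \eqref{ode} and vanishes at $x=0$ and $x=L$. The coefficients of \eqref{ode} are periodic, so $\psi$ is periodic. Both $l$ and $\psi$ belong to $\FF$, and hence so does $V$. These functions are obtained from the data by differential operators and integration in $x$ over subintervals of $[0,L]$, which are smooth tame operations.

For a general weight, apply this construction to $qK$ and divide the result by $q$. Formulas \eqref{sol} commute with multiplication by $q$. Thus the only change is that $\partial_\tau\psi$, in the formula for $V$, is replaced by the operator \eqref{conj} applied to $\psi$.
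\end{proof}

We use the Nash--Moser theorem in the following form \cite[Part III, Theorem 1.1.3]{Ha}. \emph{If the derivative of a smooth tame map, defined on an open subset of a tame Fr\'echet space and with values in such a space, has a smooth tame family of right inverses, then the map is locally surjective.} In particular, such a map is open.

\begin{theorem}\label{correct}
Let $q$ be a weight, let $(0,X_*,m_*)$ be regular and let $\lambda_*\in\R$. Suppose that $(p_j,X_j,m_j,\lambda_j)\to(0,X_*,m_*,\lambda_*)$ and
\[
\EE(p_j,X_j,m_j)=\lambda_j\,q\,K_j,\qquad K_j\to0\ \text{ in }\FF .
\]
Then, for large $j$, there are $V_j,l_j\in\FF$, tending to zero, such that
\[
\EE(p_j,\ X_j+\lambda_jqV_j,\ m_j+\lambda_jq\,l_j)=0 .
\]
\end{theorem}

\begin{proof}
Since $\EE$ is a quadratic polynomial in $dX$ and $m$, we have
\[
\EE(p,X+\lambda qV,m+\lambda ql)-\EE(p,X,m)=\lambda q\,\mathcal Q(p,X,m,\lambda,V,l).
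\]
Here $\mathcal Q$ is a polynomial in $\lambda$, $dX$, $m$, $l$ and $q^{-1}d(qV)$, with coefficients smooth in $(\tau,p)$. It vanishes for $(V,l)=0$. Therefore
\[
(p,X,m,\lambda,V,l)\mapsto(p,X,m,\lambda,\mathcal Q)
\]
is a smooth tame map whose last component lies in $\FF$. Its derivative is block triangular. One diagonal block is the identity, and the other is $q^{-1}D\EE(p,X+\lambda qV,m+\lambda ql)\,q$. By Lemma \ref{inverse}, the map is open near $(0,X_*,m_*,\lambda_*,0,0)$. Hence the points $(p_j,X_j,m_j,\lambda_j,-K_j)$ have preimages with $(V_j,l_j)\to0$.
\end{proof}

\section{Analysis near the triple circle}

\subsection{Splitting the three strands}
The triple circle is the curve $(\frac13e^{-3is},0)$, $s\in\R/2\pi\Z$. Put
\[
\Phi(s):=-\cos s+\tfrac1{100}\sin2s,
\]
and, for any function $g$, write $\Delta g(s):=g(s+\pi/3)-g(s-\pi/3)$. Then
\[
\Delta\Phi''=-\sqrt3\,\big(\sin s+\tfrac1{25}\cos2s\big),\qquad \Delta\Phi+\Delta\Phi''=-\tfrac{3\sqrt3}{100}\cos2s .
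\]
The first expression is quadratic in $\sin s$. It has one root in $[-1,1]$, and this root lies in $(-\frac1{25},0)$. Thus $\Delta\Phi''$ has exactly two zeros modulo $2\pi$. They are simple, its derivative has opposite signs at them, and $\Delta\Phi<0$ at both. In particular,
\begin{equation}\label{sep}
\min_s\big(|\Delta\Phi|+|\Delta\Phi''|\big)>0 .
\end{equation}

Choose a smooth function $\chi(b)$ on $[-1,0]$ such that
\[
\chi=e^{1/b}\ \text{ near }0,\qquad \chi''=1\ \text{ near }-1,\qquad \chi''>0\ \text{ on }[-1,0).
\]
To obtain it, choose $\chi''$ first and integrate twice from $0$. Then $\chi>0$ on $[-1,0)$, and we set $\chi_0:=\chi(-1)$. Consider the closed curve
\begin{equation}\label{Clambda}
s\mapsto\Big(\tfrac13\big(1+\lambda\chi_0\Phi''\big)e^{-3i(s-\lambda\chi_0\Phi')},\ \lambda\Phi\Big).
\end{equation}
Its speed is $1+O(\lambda^2)$. Let $C_\lambda$ be this curve rescaled to length $2\pi$ and parametrized by arc length from $s=0$. It differs from \eqref{Clambda} by $O(\lambda^2)$.

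The \emph{self-linking number} of a simple closed curve with nowhere vanishing curvature is its linking number with its push-off along the principal normal, or equivalently along the binormal. We use the following theorem of Gluck and Pan \cite{GP}. \emph{Two smooth simple closed curves in $\R^3$ with nowhere vanishing curvature can be joined by a path of such curves if and only if they have the same knot type and the same self-linking number.}

\begin{lemma}\label{isotopy}
For every small $\lambda>0$ there is a $C^\infty$-continuous path $C^r$, $0\le r\le1$, of simple closed unit speed curves of length $2\pi$ with nowhere vanishing curvature, such that $C^0(s)=(e^{is},0)$ and $C^1=C_\lambda$.
\end{lemma}

\begin{proof}
Reparametrize \eqref{Clambda} so that its polar angle is exactly $-3s$. Its radius is then $\frac13(1+\lambda\chi_0\Phi'')+O(\lambda^2)$ and its height is $\lambda\Phi+O(\lambda^2)$. Hence its projection to $\C$ has exactly two double points, which are transversal and correspond to the zeros of $\Delta\Phi''$. The heights differ at both, so the curve is simple. A knot with a diagram of two crossings is trivial.

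Up to a common convention, the sign of each crossing is that of $(\Delta\Phi'')'\,\Delta\Phi$. The two signs are therefore opposite, and the writhe of the diagram is zero. The curvature is close to $3$ and the binormal is close to a constant vertical vector, so the self-linking number equals the writhe.

The round circle also has self-linking number zero, and the theorem of Gluck and Pan gives a path. The conditions on its curves are $C^2$-open, so it can be taken continuous in $C^\infty$. We rescale the curves and parametrize them by arc length. If necessary, we add a path of rotations to obtain the required parametrization of $C^0$.
\end{proof}

\subsection{Approximate solutions}
Let $Q$ be the quadratic polynomial that agrees with $\chi$ near $-1$. Let $(b(\tau),v(\tau))$, $\tau\in J:=[\tau_*,0]$, be the arc length parametrization of the parabola
\begin{equation}\label{parabola}
v=Q(b)-\chi_0,\qquad b(\tau_*)=-1,\quad b(0)=0 .
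\end{equation}
We abbreviate $\chi(b(\tau))$ to $\chi$, and primes on $\chi$ still denote derivatives in $b$. Near $\tau_*$ we have $\chi=\chi_0+v$. The function
\begin{equation}\label{weight}
q(\tau):=\exp\frac{3}{2b(\tau)}
\end{equation}
is a weight on $J$, and
\begin{equation}\label{compare}
q\lesssim\chi,\qquad q+|\chi'|\lesssim\chi''.
\end{equation}
On the other hand, the product of any two derivatives of $\chi$ (of order $\ge0$), divided by $q$, vanishes to infinite order at $\tau=0$.

Let $F^p_{-3}$ be the solution \eqref{FN} given by the curve $(b,v)$. We use $(\tau,s)$, with $s=cx+\sigma b^p$, as coordinates. The last component of $F^p_{-3}$ is then $(b^p-\sigma s)/c$. Put $g:=\rho^2\dot b^p$ and $R:=\chi\Phi''(s)$, and define $Z$, $P$ by
\begin{equation}\label{ZP}
\begin{aligned}
\dot h^pZ+gP&=\rho^2\dot\chi\,\Phi-\tfrac19\rho\dot\rho R,\\
\ddot h^pZ+\dot gP&=\tfrac{d}{d\tau}(\rho^2\dot\chi)\,\Phi-\tfrac19\rho\ddot\rho R .
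\end{aligned}
\end{equation}
At $p=0$ we have $g\ddot h^p-\dot g\dot h^p=\dot b^3>0$, so this system is uniquely solvable for small $p$. Finally, set $S:=-\chi\Phi'+\sigma P$ and
\begin{equation}\label{Y}
Y^{p,\lambda}:=\Big(\frac\rho3(1+\lambda R)e^{-3i(s+\lambda S)},\ \ h^p+\lambda Z,\ \ \frac{b^p-\sigma s}{c}+\lambda cP\Big)\in\MM(J).
\end{equation}
The following lemma shows that the error of this map is divisible by the weight.

\begin{lemma}\label{approx}
We have $\EE(p,Y^{p,\lambda},0)=\lambda^2qK^{p,\lambda}$, where $K^{p,\lambda}$ is smooth in all variables and parameters and vanishes to infinite order at $\tau=0$.
\end{lemma}

\begin{proof}
For the map \eqref{Y},
\[
|d\gamma|^2=\tfrac19\big(d(\rho+\lambda\rho R)\big)^2+\rho^2(1+\lambda R)^2(ds+\lambda\,dS)^2 .
\]
Thus $\EE(p,Y^{p,\lambda},0)$ is a polynomial in $\lambda$ without constant term. Half of its linear coefficient is
\[
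\tfrac19\dot\rho\,d\tau\,d(\rho R)+\rho^2(R\,ds^2+ds\,dS)+\dot h^p\,d\tau\,dZ+\rho^2(\dot b^pd\tau-\sigma\,ds)\,dP .
\]
By the definitions of $R$ and $S$, this is the product of $d\tau$ and the form
\begin{equation}\label{form}
\tfrac19\dot\rho\,d(\rho R)+\dot h^p\,dZ+g\,dP-\rho^2\dot\chi\,d\Phi .
\end{equation}
Take the differential of the first equation in \eqref{ZP} and subtract $d\tau$ times the second. This shows that \eqref{form} vanishes.

Each of $R$, $S$, $Z$, $P$ is a linear combination of $\chi$, $\chi'$, $\chi''$ with smooth coefficients. Every remaining term of $\EE$ therefore contains $\lambda^2$ and a product of two derivatives of $\chi$.
\end{proof}

We now show that corrections of the order of the weight do not make the strands meet.

\begin{lemma}\label{simple}
There is $\eta>0$ with the following property. Let $0<\lambda<\eta$ and $|p|<\eta$, and let $V$ be $L$-periodic in $x$ with $|V|+|V_x|<\eta$. Then the section of $Y^{p,\lambda}+\lambda qV$ is simple for every $\tau\in[\tau_*,0)$.
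\end{lemma}

\begin{proof}
Solving \eqref{ZP} gives $Z=\zeta(\tau)\Phi+\zeta_1(\tau)R$, where $\zeta_1$ is bounded and
\[
\zeta=\frac{\rho^4(\dot b^p\ddot\chi-\ddot b^p\dot\chi)}{g\ddot h^p-\dot g\dot h^p}.
\]
For $p=0$ this equals $\chi''$. In general $|\zeta-\chi''|\lesssim|p|(\chi''+|\chi'|)$. By \eqref{compare}, $q\lesssim\zeta$ for small $p$.

Fix $\tau<0$. The section has the form $(re^{-3i\vartheta},H)$, where $\vartheta(s)-s$ is $2\pi$-periodic and of order $\lambda$ in $C^1$, and
\[
\big|r-\tfrac\rho3(1+\lambda R)\big|+\big|H-h^p-\lambda Z\big|\lesssim\lambda q\eta .
\]
These estimates are uniform in $\tau$. For small $\eta$, the map $\vartheta$ is a diffeomorphism of $\R/2\pi\Z$, so the section is immersed.

Suppose that it takes the same value at $s_1\ne s_2$. After exchanging the points if necessary, $\vartheta(s_2)-\vartheta(s_1)=2\pi/3$ modulo $2\pi$, and thus $s_2=s_1+2\pi/3+O(\lambda)$. Write $[g]:=g(s_2)-g(s_1)$. Equality of the radii gives
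\[
\chi\,\big|[\Phi'']\big|=\big|[R]\big|\lesssim q\eta ,
\]
and equality of the heights then gives $\zeta\,|[\Phi]|\lesssim q\eta$. Since $q\lesssim\chi$ and $q\lesssim\zeta$, we get $|[\Phi]|+|[\Phi'']|\lesssim\eta$. For small $\eta$ this contradicts \eqref{sep}.
\end{proof}

\section{Construction of the transition}

\subsection{Bent ribbons}
The solutions of this subsection are the bent ribbons of \cite{Gu}, tilted so that $w$ has slope $-\sigma$ in $x$.

Let $C(\varsigma)$ be a closed unit speed curve of length $2\pi$ with curvature $k>0$, tangent $T$ and principal normal $N$. Put $B:=N\times T$ and define $a(\varsigma)$ by $B'=-akN$. For $|v|\max|a'|<1$, the rectifying developable of $C$ is parametrized by
\[
\mathcal R_C(s,v):=C(\varsigma)+v\big(a(\varsigma)T(\varsigma)+B(\varsigma)\big),\qquad s=\varsigma+v\,a(\varsigma).
\]
Differentiation gives $d\mathcal R_C=T\,ds+B\,dv$. Hence $\mathcal R_C$ is isometric, and it is $2\pi$-periodic in $s$. For the unit circle it is $(e^{is},-v)$, and for the triple circle it is $(\frac13e^{-3is},v)$.

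Given a unit speed plane curve $(b(\tau),v(\tau))$ with nowhere vanishing curvature, and with $v$ in the above range, define
\begin{equation}\label{ribbon}
F_C(\tau,x):=\big(\mathcal R_C(cx+\sigma b,\ v),\ -\sigma x+cb\big).
\end{equation}

\begin{lemma}\label{lem-ribbon}
The triple $(0,F_C,0)$ is regular and $\EE(0,F_C,0)=0$.
\end{lemma}

\begin{proof}
The vectors $\partial_xF_C=(cT,-\sigma)$ and $\partial_\tau F_C=(\sigma\dot bT+\dot vB,\ c\dot b)$ are orthonormal, so $\EE=0$. For $p=0$ the vectors $N_{ij}$ are the second derivatives of $F_C$. With $\tilde k:=k/(1+va')$ and $\theta:=\sigma\dot b-a\dot v$, we find
\begin{gather*}
N_{xx}=\tilde kc^2(N,0),\qquad N_{\tau x}=\tilde kc\,\theta\,(N,0),\\
N_{\tau\tau}=\tilde k\theta^2(N,0)+(\sigma\ddot bT+\ddot vB,\ c\ddot b).
\end{gather*}
The last summand is nonzero and orthogonal to $\partial_xF_C$, $\partial_\tau F_C$ and $(N,0)$. So the four vectors form a basis, and $\alpha=0$ in \eqref{relation}.
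\end{proof}

\subsection{The transition for $p=0$}
We first join the ribbon of $C_\lambda$ to that of the triple circle. In the next proposition $(b,v)$ is the parabola \eqref{parabola}, $q$ is the weight \eqref{weight} and $\eta$ is given by Lemma \ref{simple}.

\begin{proposition}\label{last}
For all small $\lambda>0$ there is a regular solution of $\EE(0,X,m)=0$ on $J$ with the following properties. It agrees to infinite order with $(F_{C_\lambda},0)$ along $\tau=\tau_*$, and
\[
X=Y^{0,\lambda}+\lambda qV,\qquad m=\lambda q\,l,
\]
where $V$ and $l$ vanish to infinite order at $\tau=0$ and $|V|+|V_x|<\eta/2$.
\end{proposition}

\begin{proof}
For $C_\lambda$ we have $a=O(\lambda)$, so $F_{C_\lambda}$ is defined on all of $J$ when $\lambda$ is small. Write
\[
\mathcal R_{C_\lambda}(s,v)=\big(\tfrac13(1+\lambda\hat R)e^{-3i(s+\lambda\hat S)},\ v+\lambda\hat Z\big)+O(\lambda^2).
\]
These maps are isometric, so $\hat Z_v=0$, $\hat S_v+\hat Z_s=0$ and $\hat R+\hat S_s=0$. The values at $v=0$ are given by \eqref{Clambda}. Therefore
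\[
\hat Z=\Phi,\qquad \hat S=-(\chi_0+v)\Phi',\qquad \hat R=(\chi_0+v)\Phi''.
\]
Near $\tau_*$, where $\chi=\chi_0+v$, the solution of \eqref{ZP} for $p=0$ is $Z=\Phi$, $P=0$. Thus $F_{C_\lambda}-Y^{0,\lambda}=O(\lambda^2)$ on a fixed neighborhood of $\tau_*$.

Let $\theta(\tau)$ be a cutoff function supported in that neighborhood and equal to $1$ near $\tau_*$. Put
\[
X_\lambda:=Y^{0,\lambda}+\theta\,(F_{C_\lambda}-Y^{0,\lambda}).
\]
The tensor $\EE(0,X_\lambda,0)$ vanishes near $\tau_*$. By Lemma \ref{approx}, it equals $\lambda qK_\lambda$ with $K_\lambda=O(\lambda)$ in $\FF$. As $\lambda\to0$, the map $X_\lambda$ tends to $F_{C_0}$, which is regular by Lemma \ref{lem-ribbon}. We apply Theorem \ref{correct} with $\lambda_*=0$, along an arbitrary sequence $\lambda_j\downarrow0$. It remains to add to the resulting $V_j$ the term $\theta(F_{C_\lambda}-Y^{0,\lambda})/(\lambda q)$, which is $O(\lambda)$ and vanishes near $\tau=0$.
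\end{proof}

We now fix $\lambda\in(0,\eta)$ for which Proposition \ref{last} and Lemma \ref{isotopy} hold, and continue the solution backward to the unit circle.

By compactness, there is $\delta\in(0,1)$ such that the curves $\mathcal R_{C^r}(\cdot,v)$ are defined and simple for all $r\in[0,1]$ and $|v|\le\delta$. Extend $(b,v)$ smoothly to $\tau\le\tau_*$ by prescribing its curvature, which we take nowhere zero and equal to a large constant for $\tau\le\tau_*-\delta/4$. The extension stays within distance $\delta$ of the point $(-1,0)$. For $\tau\le\tau_*-\delta/4$ it runs periodically around a small circle. Since $b<0$ for all $\tau<0$, formula \eqref{weight} defines a weight on every interval $[\tau_0,0]$.

\begin{proposition}\label{flat}
The solution of Proposition \ref{last} extends to a regular solution $(X_*,m_*)$ of $\EE(0,X_*,m_*)=0$ on an interval $[\tau_0,0]$. Its sections are simple for $\tau<0$, it equals $(F_{C^0},0)$ near $\tau_0$, and $\dot b(\tau_0)>0$.
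\end{proposition}

\begin{proof}
The sections for $\tau\in[\tau_*,0)$ are simple by Lemma \ref{simple}. On $[\tau_*-\delta/4,\tau_*]$ we use $(F_{C^1},0)$.

Let $I$ be a period interval of $(b,v)$. We claim that there is $d_0>0$ with the following property. Whenever $|r-r'|<d_0$, there is a regular solution on $I$, with simple sections, that agrees to infinite order with $(F_{C^r},0)$ at the left end and with $(F_{C^{r'}},0)$ at the right end.

Otherwise the claim fails for sequences $r_j,r_j'$ with a common limit $r$. Take a smooth $\theta$ equal to $0$ near the left end and to $1$ near the right end, and let
\[
X_j:=(1-\theta)F_{C^{r_j}}+\theta F_{C^{r_j'}}.
\]
Then $X_j\to F_{C^r}$ and $\EE(0,X_j,0)\to0$ in $\FF$. Theorem \ref{correct}, with weight $1$ and $\lambda_j=1$, gives solutions with the required boundary behavior that converge to $(F_{C^r},0)$. For large $j$ they are regular and have simple sections. This contradiction proves the claim.

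Divide $[0,1]$ into steps shorter than $d_0$. Apply the claim on consecutive period intervals, going backward in $\tau$ from $r=1$ to $r=0$. The pieces fit together smoothly. Finally, continue with $(F_{C^0},0)$ to an earlier time $\tau_0$ at which $\dot b>0$.
\end{proof}

\subsection{Proof of Theorem \ref{transition}}
Let $F_1^p$ be the solution \eqref{FN} given by the curve $(b,-v)$, so that $F_1^0=F_{C^0}$. Take cutoff functions $\theta_-$ and $\theta_+$, equal to $1$ near $\tau_0$ and near $0$ respectively. Let $\theta_-$ be supported where $(X_*,m_*)=(F_1^0,0)$, and $\theta_+$ in $(\tau_*,0]$. Define
\[
X^p:=X_*+\theta_-\,(F_1^p-F_1^0)+\theta_+\,(Y^{p,\lambda}-Y^{0,\lambda}).
\]
Near $\tau_0$ we have $\EE(p,X^p,m_*)=0$. Near $0$ we have $X^p=Y^{p,\lambda}+\lambda qV$ and $m_*=\lambda ql$, with $V$, $l$ from Proposition \ref{last}. There $\EE(p,X^p,m_*)$ is the sum of $\EE(p,Y^{p,\lambda},0)$ and of terms containing a factor $d(qV)$ or $ql$. By Lemma \ref{approx}, the tensor $\EE(p,X^p,m_*)/q$ therefore belongs to $\FF$ and depends continuously on $p$. It vanishes for $p=0$.

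Apply Theorem \ref{correct} on $[\tau_0,0]$ with $\lambda_j=\lambda$, along an arbitrary sequence $p_j\to0$. For all small $p$ we obtain an exact solution
\[
X=X^p+\lambda qV^p,\qquad m=m_*+\lambda q\,l^p,
\]
where $V^p,l^p\to0$ in $\FF$ as $p\to0$. In particular $X\to X_*$, which gives (c).

Fix $\tau_1<0$ such that $\theta_+=1$ on $[\tau_1,0]$. On $[\tau_1,0)$ we have $X=Y^{p,\lambda}+\lambda q(V+V^p)$, and for small $p$ the sections are simple by Lemma \ref{simple}. On the compact interval $[\tau_0,\tau_1]$ they are simple because they are $C^1$-close to those of $X_*$. This proves (b).

The map $X$ agrees to infinite order with $F_1^p$ at $\tau_0$ and with $F^p_{-3}$ at $0$, and $m$ vanishes to infinite order at both ends. The passage to the coordinate $u=x+\int m\,d\tau$ is therefore, to infinite order, a translation at each end. Since $\dot b>0$ at $\tau_0$ and at $0$, we obtain (a). \hfill$\square$

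\section{Proof of Theorems \ref{th1} and \ref{th2}}

We treat both theorems at once. Let $d\in(0,1)$ be fixed and let $\ve>0$ be small. For Theorem \ref{th1} put
\[
\ell:=\frac{\log3}{n},\qquad k\in\Z,\qquad \varphi(t):=\frac t2,\qquad r(t):=\ve,
\]
and for Theorem \ref{th2} put
\[
\ell:=\frac{\log3}{2n},\qquad k\in\Z_{\ge0},\qquad \varphi(t):=d\tanh\frac t4,\qquad r(t):=\ve e^{-|t|}.
\]
At each time $t_k:=k\ell$ we start a transition that divides $\ve_j$ by $3$, where $j\equiv k+1$ modulo $n$. We normalize the parameters to be $(\ve,\dots,\ve)$ just before $t=0$. Their ratios are always rational, and at all times
\begin{equation}\label{radii}
\ve_je^t\lesssim r(t),\qquad j=1,\dots,n.
\end{equation}
Here and below the constants do not depend on $\ve$, $t$ or $k$.

For small $\ve$, all the corresponding parameters $p_k=(\kappa_k,\mu_k)$ are small enough for Theorem \ref{transition}, applied with $\sigma=\nu_j$. The $k$-th transition occupies an interval $I_k$ that starts at $t_k$ and has length $\lesssim r(t_k)$. We may assume that this length is less than $\ell/4$. On $I_k\times\nu^\perp$ we use the lift \eqref{lift}, translated so that its last component equals $\varphi(t_k)$ at $t=t_k$.

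On each component of the complement of the intervals $I_k$ we use a standard immersion with the current parameters. Put $A(t):=(1-e^{2t}\sum\ve_j^2)^{1/2}$, which is at least $3/4$ for small $\ve$. By Theorem \ref{transition}(a) and (c), the adjacent transitions prescribe the full jet of $h$ at the finite endpoints, with $|h'|<A$ and $|h-\varphi|\lesssim r$ there. Since $|\varphi'|\le1/2$, we can choose a smooth function $h$ with these jets such that
\[
|h'|<A,\qquad |h-\varphi|\lesssim r .
\]
Indeed, add to $\varphi$ the small affine function that corrects the endpoint values. Then modify the derivative very close to the endpoints, keeping its integral. On the half-line $t\le0$ of Theorem \ref{th2}, no affine term is needed.

Now define $b$ by $b'=e^{-t}(A^2-(h')^2)^{1/2}$. The transitions have $b'>0$ at their ends and satisfy \eqref{speed} there to infinite order, so the jets of $b'$ also agree. Hence adjacent pieces agree to infinite order up to an element of $O(2)^n$. Applying these elements successively, we obtain a smooth isometric immersion $f=(f_1,\dots,f_n,f_{n+1}):\HH^n\to\C^n\times\R$. By \eqref{radii} and Theorem \ref{transition}(c),
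\begin{equation}\label{tube}
|f_1|+\dots+|f_n|+|f_{n+1}-\varphi(t)|\lesssim r(t).
\end{equation}

To prove injectivity, suppose that $f(t,y)=f(t',y')$ with $t\le t'$. Assume first that $t'-t\ge\ell/2$. In the setting of Theorem \ref{th1} we then have $\varphi(t')-\varphi(t)\ge\ell/4$. In the setting of Theorem \ref{th2} we have
\[
\varphi(t')-\varphi(t)\gtrsim d\,\big(e^{-|t|/2}+e^{-|t'|/2}\big).
\]
In both cases this contradicts \eqref{tube} when $\ve$ is small. Thus $t'-t<\ell/2$, and $[t,t']$ meets at most one interval $I_k$. Since $n\ge2$, some index $j$ is not involved in any transition on $[t,t']$. For this index, \eqref{standard} and \eqref{lift} give $\ve_je^{t}=|f_j(t,y)|=|f_j(t',y')|=\ve_je^{t'}$, so $t=t'$. Lemmas \ref{lem-st} and \ref{horo} now give $y=y'$.

In the setting of Theorem \ref{th2}, estimate \eqref{tube} gives $|f|\le d+C\ve$. Choosing first $d$ and then $\ve$ small, and translating the image, we obtain that theorem.

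In the setting of Theorem \ref{th1} we have $p_{k+n}=p_k$. We can therefore use the same solution of \eqref{reduced} for $k$ and $k+n$, and choose $h-\varphi$ with period $n\ell=\log3$ between the transitions. The isometry
\[
(t,y)\mapsto(t+\log3,\ y/3)
\]
of $\HH^n$ then carries each piece of $f$ to the corresponding piece of the next period, up to an element of $G$. So it suffices to bound $|\nabla^j\mathrm{II}|$ on the slab $0\le t\le\log3$. This slab consists of finitely many pieces of the form \eqref{standard} or \eqref{lift}. On each of them, all partial derivatives of $f$ of positive order are bounded, because $dX$ is periodic in $u$ and $\Gamma$ is periodic. Since the induced metric is \eqref{metric}, the required bounds follow. This proves Theorems \ref{th1} and \ref{th2}. \hfill$\square$

\end{document}
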